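\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Quants}{\mathit{Quants}}
\newcommand{\Rank}{\mathit{Rank}}
\newcommand{\reach}{\mathrm{reach}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\STCON}{\mathrm{STCON}}

\title{An Explicit Tower Gap and Exact Bounds\\ for the Number of Quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2022, Fagin, Lenchner, Vyas and Williams \cite{FLVW22} asked for explicit first-order properties of quantifier rank $k$ that need a non-elementary number of quantifiers. They also asked for the leading constant in the number of quantifiers needed to express $s$-$t$ connectivity. We answer both questions. First, we give an explicit existential sentence of rank $k$ about finite graphs such that every equivalent sentence has at least $\exp_{k-1}(2k-5)$ quantifiers, where $\exp_h$ is the $h$-fold iterated exponential and $k$ is large. A tower of the same height is attained with three variables. The best explicit bound stated previously was $2^{\Omega(k^2)}$, and we show that the sentence offered for it can in fact be written with $O(k^2)$ quantifiers. Next, we show that the largest number of quantifiers needed by any graph property of rank $k$ is $\exp_k(2k\pm O(1))$, and that an example exceeding $\exp_{k-1}(2k+2)$ yields a Boolean function with no formulas of polylogarithmic depth. Finally, we determine which quantifier prefixes can express $s$-$t$ connectivity up to path length $n$. This gives the exact number of quantifiers for every $n$, which is $3\log_3 n+O(1)$.
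\end{abstract}

\section{Introduction}

Immerman \cite{Imm81} proposed in 1981 to measure the complexity of a property by counting the quantifiers in a first-order (FO) sentence that defines it, and he found a game that captures this count. The subject was revived forty years later by Fagin, Lenchner, Regan and Vyas \cite{FLRV21}. Fagin, Lenchner, Vyas and Williams \cite{FLVW22} then compared the number of quantifiers with the more familiar quantifier rank, the depth to which quantifiers are nested. The present paper determines how far apart the two measures can be.

Following \cite{FLVW22}, we write $\Quants(P)$ and $\Rank(P)$ for the least number of quantifiers and the least quantifier rank of an FO sentence that defines the property $P$ on finite structures. Structures are nonempty, and the connectives are $\neg,\wedge,\vee$, with $\to$ as an abbreviation. A \emph{graph} is a structure with one binary relation $E$, so edges are directed and loops are allowed. Logarithms without a subscript are to base $2$. We put $\exp_0(x)=x$ and $\exp_{h+1}(x)=2^{\exp_h(x)}$.

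\paragraph*{Summary of Results}
Always $\Rank(P)\le\Quants(P)$, and a counting argument shows that no elementary function of $\Rank(P)$ bounds $\Quants(P)$ \cite{DGKS07,FLVW22}. That argument exhibits no particular property. Theorem~4 of \cite{FLVW22} states a bound of $2^{\Omega(k^2)}$ for an explicit sentence of rank $k$, and the same paper asks for explicit examples with faster, ideally non-elementary, growth. The bound $2^{\Omega(k^2)}$ is the one referred to in later work \cite{CFIKLSW24}, and we know of no improvement on it. Moreover its proof has a gap: the sentence in question is equivalent to one with $2k^2+4$ quantifiers (Appendix~\ref{app:old}). Our main result supplies the non-elementary examples.

\begin{theorem*}[Theorem~\ref{thm:main}, Section~\ref{sec:explicit}]
For all sufficiently large $k$ and all $3\le v\le k$, there is an explicit existential sentence of quantifier rank $k$, with $v$ variables, defining a graph property $P_{k,v}$ with
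\[
\Quants(P_{k,v})\ \ge\ \exp_{k-1}(2v-5).
\]
\end{theorem*}

The property says that at least half of the patterns in a concrete list of tree-like patterns occur in the graph. Its sentence can be printed in time polynomial in its length, which is the meaning of ``explicit'' in \cite{FLVW22}. That condition could also be met by padding a sentence to pay for an exhaustive search; our construction uses neither padding nor search.

To see how much room is left, let $Q(k)$ be the maximum of $\Quants(P)$ over all graph properties with $\Rank(P)\le k$. We determine $Q(k)$ up to an additive constant at the top of the tower.

\begin{theorem*}[Theorem~\ref{thm:extremal}, Section~\ref{sec:extremal}]
For all $k\ge3$ we have $\exp_k(2k-6)\le Q(k)\le\exp_k(2k+2)$.
\end{theorem*}

Thus $P_{k,k}$ falls one exponential short of the maximum. There is a reason for this. A property of rank $k$ is a Boolean function of the set of vertex types present in the graph. If that function has formulas of polylogarithmic depth, then $\exp_{k-1}(2k+2)$ quantifiers suffice (Corollary~\ref{cor:barrier}). So replacing our $2k-5$ by $2k+3$, with a function computable in polynomial time, would prove $\mathsf{P}\not\subseteq\mathsf{NC}$.

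Lastly we turn to $\STCON(n)$, the property that there is a path of at most $n$ edges from $s$ to $t$. It was shown in \cite{FLVW22} that $3\log_3n+O(1)\approx1.893\log n$ quantifiers suffice. The only lower bound given there is the rank bound $\log n-O(1)$, and the right constant was left open. We find the exact value.

\begin{theorem*}[Theorem~\ref{thm:stcon}, Section~\ref{sec:stcon}]
Let $j\ge 0$ and $3^j<n\le3^{j+1}$. On directed graphs and on undirected graphs,
\[
\Quants(\STCON(n))=\begin{cases}3j&\text{if } n\le4\cdot3^{j-1},\\ 3j+1&\text{if } 4\cdot3^{j-1}<n\le2\cdot3^j,\\ 3j+2&\text{if } 2\cdot3^j<n.\end{cases}
\]
\end{theorem*}

The next two subsections set up our tool for saving quantifiers and review earlier work. Sections~\ref{sec:explicit}, \ref{sec:extremal} and~\ref{sec:stcon} prove the three theorems in the order stated, and Section~\ref{sec:final} lists open problems.

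\subsection{Multi-Structural Games and Parallel Play}

Conversion to prenex form does not change the number of quantifiers of a formula. The \emph{prefix} of a prenex formula is its sequence of quantifiers, viewed as a word over $\{\exists,\forall\}$. By adding dummy quantifiers, a prefix can be replaced with any word that contains it as a subsequence.

In the multi-structural game of \cite{Imm81,FLRV21}, Spoiler and Duplicator play on two sets of structures, and Spoiler wins in $q$ rounds exactly when a sentence with $q$ quantifiers separates the sets. Carmosino et al.\ \cite{CFIKLSW24,CFIKLS24b} observed that Spoiler can play several subgames at once, provided that they can be told apart and call for the same sequence of sides. They named this \emph{parallel play}. We work with formulas rather than with the game, and use the following form of their observation.

\begin{lemma}\label{lem:cases}
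Let $\alpha_1,\dots,\alpha_r$ be pairwise contradictory quantifier-free formulas, and let $\phi_1,\dots,\phi_r$ be prenex formulas with the same prefix $\pi$. Then $\bigwedge_i(\alpha_i\to\phi_i)$ is equivalent to a prenex formula with prefix $\pi$.
\end{lemma}

\begin{proof}
Write $\phi_i=\pi\bar y\,\psi_i$, using one tuple $\bar y$ of fresh variables for all $i$, and take $\pi\bar y\bigwedge_i(\alpha_i\to\psi_i)$. Under an assignment that satisfies $\alpha_i$, both formulas reduce to $\phi_i$. Under an assignment that satisfies no $\alpha_i$, both are true.
\end{proof}

Regard $\wedge$ and $\vee$ as binary. The \emph{height} of a formula is $0$ if it is quantifier-free, and otherwise is one more than the largest height of its immediate subformulas. We always arrange a conjunction or disjunction of $r$ formulas as a balanced tree, so that it adds at most $\lceil\log r\rceil$ to the height.

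\begin{lemma}\label{lem:height}
If a graph property $P$ is defined by a sentence of height $h$, then $\Quants(P)\le2h+4$.
\end{lemma}

\begin{proof}
Let $u$ be a fresh variable. For each formula $\phi$ of height at most $h$ we construct a formula $\phi^*$ with prefix $(\forall\exists)^h$ that is equivalent to $\phi$, for every value of $u$, in all graphs with at least two vertices. A quantifier-free formula only needs dummy quantifiers. Otherwise, by induction, the immediate subformulas $\phi_i$ have translations $\phi_i^*$ with prefix $(\forall\exists)^{h-1}$. Translate $\phi_1\wedge\phi_2$ as
\[
\forall y\,\bigl((y=u\to\phi_1^*)\wedge(y\ne u\to\phi_2^*)\bigr)
\]
and apply Lemma~\ref{lem:cases}. For $\phi_1\vee\phi_2$ use $\exists y$ in place of $\forall y$. For $\neg\phi_1$ push the negation through $\phi_1^*$, which gives the prefix $(\exists\forall)^{h-1}$. For $\exists x\,\phi_1$ or $\forall x\,\phi_1$, put the quantifier in front of $\phi_1^*$. In each case the prefix is a subsequence of $(\forall\exists)^h$.

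Now let $\sigma$ be a sentence of height $h$. Obtain $\chi(u)$ from $\sigma$ by erasing the quantifiers and replacing every variable with $u$. Then $\sigma$ is equivalent on all graphs to
$\exists u\exists u'(u\ne u'\wedge\sigma^*)\vee\exists u\forall u'(u'=u\wedge\chi(u))$.
\end{proof}

\subsection{Related Work in Logic and Complexity}

The theory of multi-structural games was developed further in \cite{CFIKLS24a,FIKLS25}. On ordered strings of length $n$, every Boolean function can be defined with $(1+\varepsilon)n/\log n+O_\varepsilon(1)$ quantifiers, and counting shows this to be essentially optimal \cite{CFIKLS24b}. Theorem~\ref{thm:extremal} pairs parallel play with counting in the same way. Vinall-Smeeth \cite{VS24} proved an exponential gap between rank and number of quantifiers inside logics with a bounded number of variables. Our lower bounds hold against sentences with any number of variables.

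Encoding iterated sets by shallow trees is a standard source of tower bounds in logic. It is used by Dawar, Grohe, Kreutzer and Schweikardt \cite{DGKS07} for formula length. Pikhurko, Spencer and Verbitsky use related constructions to define large graphs with small rank, and to obtain a tower gap between the rank and the length of such definitions \cite{PSV06}; they treat definitions without alternation in \cite{PSV07}. Our patterns are a variant of these encodings. We combine them with the classical translation of FO sentences into bounded-depth circuits (see \cite{Imm99}) and with H\aa stad's lower bound for parity. Here a \emph{circuit} has AND and OR gates of unbounded fan-in, and its inputs are literals and constants. We need only the following weak form of his theorem.

\begin{theorem}[H\aa stad \cite{Has86}]\label{thm:hastad}
There is an absolute constant $c>0$ such that for all $d,n\ge2$, every circuit of depth $d$ that computes the parity of $n$ bits has at least $2^{cn^{1/d}}$ gates.
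\end{theorem}

For $s$-$t$ connectivity, the use of a universal quantifier to select one piece of a path goes back to Stockmeyer and Meyer \cite{SM73}. Strong formula and circuit lower bounds are known for small-distance connectivity \cite{Ros14,COST16}, but we do not see how to extract the exact number of quantifiers from them. We use instead an Ehrenfeucht--Fra\"iss\'e game whose moves follow a prescribed prefix; games of this kind are studied, for example, in \cite{He14}. Our aim is to make universal moves worthless by playing on sufficiently rich structures, an idea inspired by Rossman's equirank homomorphism preservation theorem \cite{Ros08}.

\section{An Explicit Tower: Quantifier Rank vs.\ Number of Quantifiers}\label{sec:explicit}

Fix $3\le v\le k$. We build a very long list of existential sentences of rank $k$ that can be switched on and off independently, each by a single loop. Their majority then inherits the circuit complexity of the majority function.

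\subsection{Defining the Property}

We define sets $L_k,L_{k-1},\dots,L_1$ of \emph{patterns}, and write $w_j=|L_j|$. Consider the $2v-3$ atomic formulas
\begin{equation}\label{eq:atoms}
E(x_i,x_k)\quad(k-v+1\le i\le k-2),\qquad E(x_k,x_i)\quad(k-v+1\le i\le k-1).
\end{equation}
Let $L_k$ be the set of truth assignments to these formulas, identified with the binary strings of length $2v-3$. For $j<k$, list $L_{j+1}$ lexicographically and cut the list into consecutive pairs. Let $L_j$ consist of the subsets of $L_{j+1}$ that contain exactly one member of each pair, again identified with binary strings. Thus
\[
w_k=2^{2v-3}\ge8,\qquad w_j=2^{w_{j+1}/2}\quad(1\le j<k).
\]
For $j<k$, the members of $L_j$ all have the same size, so none contains another. Put $m=w_1$.

To each $\tau\in L_j$ we attach a formula $\theta_\tau(x_1,\dots,x_j)$. For $j=k$, it is the conjunction of $E(x_k,x_k)$, $E(x_{k-1},x_k)$, and the formulas \eqref{eq:atoms}, each negated or not as $\tau$ prescribes. For $j<k$, let
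\[
\theta_\tau\ =\ \neg E(x_j,x_j)\ \wedge\ E(x_{j-1},x_j)\ \wedge\ \bigwedge_{\lambda\in\tau}\exists x_{j+1}\,\theta_\lambda ,
\]
where the second conjunct is omitted when $j=1$.

\begin{definition}
A graph has property $P_{k,v}$ if it satisfies at least $m/2$ of the $m$ sentences $\exists x_1\theta_\tau$ with $\tau\in L_1$.
\end{definition}

\subsection{Switching Patterns On and Off}

For $\tau\in L_1$ we define a graph $D_\tau$. Its vertices of \emph{level} $j$, for $1\le j\le k$, are the sequences $(\tau_1,\dots,\tau_j)$ with $\tau_1=\tau$ and $\tau_{i+1}\in\tau_i$ for $i<j$. They form a rooted tree under extension, and the leaves are the vertices of level $k$. There is an edge from every vertex to each of its children, and a loop at every leaf. Finally, let $u_1,\dots,u_k$ be the tree path from the root to a leaf $u_k=(\tau_1,\dots,\tau_k)$. Reading $u_i$ for $x_i$, we add those edges of \eqref{eq:atoms} that $\tau_k$ makes true.

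\begin{lemma}\label{lem:sizes}
We have $w_j/4\ge\exp_{k-j+1}(2v-5)$ for $1\le j\le k$. Each $D_\tau$ has at most $m$ vertices.
\end{lemma}

\begin{proof}
We have $w_k/4=2^{2v-5}$. Since $w_{j+1}\ge8$, also $w_j/4=2^{w_{j+1}/2-2}\ge2^{w_{j+1}/4}$. This gives the first claim.

Let $n_j$ be the number of vertices in the subtree of a vertex of level $j$. We show $n_j\le w_j$ by downward induction. First, $n_{k-1}=1+w_k/2\le w_{k-1}$. For $j<k-1$, put $w=w_{j+1}\ge16$. Then $n_j=1+(w/2)n_{j+1}\le1+w^2/2\le2^{w/2}=w_j$.
\end{proof}

For $z\in\{0,1\}^{L_1}$, let $G_z$ be the disjoint union of all the graphs $D_\tau$, with a loop added at the root of $D_\tau$ whenever $z_\tau=0$. The graphs $G_z$ share one vertex set, of size at most $m^2$.

\begin{lemma}\label{lem:switch}
For all $z$ and all $\tau\in L_1$, we have $G_z\models\exists x_1\theta_\tau$ if and only if $z_\tau=1$.
\end{lemma}

\begin{proof}
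Let $u_1,\dots,u_j$ be the tree path from a root without a loop to a vertex $u_j=(\tau_1,\dots,\tau_j)$. We claim that for all $\lambda\in L_j$,
\begin{equation}\label{eq:rigid}
G_z\models\theta_\lambda(u_1,\dots,u_j)\iff\lambda=\tau_j .
\end{equation}
For $j=k$ this is the definition of the edges at a leaf. Let $j<k$ and assume the claim for $j+1$. The quantifier-free conjuncts of $\theta_\lambda$ hold. A witness for $x_{j+1}$ must be an out-neighbour of $u_j$, hence a child of $u_j$ or a leaf below $u_j$. If $j+1<k$, the witness has no loop and so is not a leaf. If $j+1=k$, the leaves below $u_j$ are its children. In both cases only children can be witnesses. By the induction hypothesis, $\theta_\lambda(u_1,\dots,u_j)$ therefore holds exactly when $\lambda\subseteq\tau_j$, that is, when $\lambda=\tau_j$.

If $z_\tau=1$, then the root of $D_\tau$ satisfies $\theta_\tau$ by \eqref{eq:rigid}. Conversely, suppose that a vertex $a$ satisfies $\theta_\tau$. Following witnesses gives a directed walk that starts at $a$ and consists of $k-1$ vertices without loops. Such vertices have level at most $k-1$, and an edge between two of them raises the level by exactly one. So $a$ is a root without a loop. By \eqref{eq:rigid} it is the root of $D_\tau$, and hence $z_\tau=1$.
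\end{proof}

\subsection{Establishing the Lower Bound}

\begin{lemma}\label{lem:circuit}
If $\sigma$ is a sentence with $q$ quantifiers, then the truth value of $\sigma$ in $G_z$ is computed from $z$ by a circuit of depth $q+2$ with at most $(2m^2)^{q+1}$ gates.
\end{lemma}

\begin{proof}
Put $\sigma$ in prenex form, and let $N\le m^2$ be the number of vertices of $G_z$. Expand each quantifier into an AND or an OR over all vertices. This gives a tree of depth $q$ with fewer than $N^q$ gates. Each of its $N^q$ inputs is the quantifier-free part of $\sigma$, evaluated at a fixed tuple $(a_1,\dots,a_q)$. There the only atomic formulas whose values depend on $z$ are the loops at those $a_i$ that are roots. So the input is a function of at most $q$ bits of $z$, and is an OR of at most $2^q$ ANDs of literals. The total number of gates is at most $N^q(2+2^q)\le(2N)^{q+1}$.
\end{proof}

We call a sentence \emph{existential} if it is built from atomic and negated atomic formulas using $\wedge$, $\vee$ and $\exists$.

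\begin{theorem}\label{thm:main}
There is an algorithm that, given $3\le v\le k$, prints an existential sentence $\sigma_{k,v}$ defining $P_{k,v}$, in time polynomial in the length of $\sigma_{k,v}$. This sentence has quantifier rank $k$, uses $v$ variables, and has length $m^{O(1)}$. There is an absolute constant $k_0$ such that for $k\ge k_0$,
\[
\Quants(P_{k,v})\ \ge\ \frac{\log m}{3\log\log m}\ \ge\ \exp_{k-1}(2v-5).
\]
On the other hand, $\Quants(P_{k,v})=O(\log m)$.
\end{theorem}

\begin{proof}
\emph{The sentence.} Ajtai, Koml\'os and Szemer\'edi \cite{AKS83} construct, in polynomial time, sorting networks of depth $O(\log m)$ on $m$ inputs. Unfolding one output gives an $\{\wedge,\vee\}$-formula of depth $O(\log m)$ that tests whether at least $m/2$ of its inputs are true. Let $\sigma_{k,v}$ be the result of substituting the sentences $\exists x_1\theta_\tau$ for these inputs. It is existential and has rank $k$. Each $\exists x_1\theta_\tau$ has one quantifier for each vertex of $D_\tau$. So, by Lemma~\ref{lem:sizes}, $\sigma_{k,v}$ can be printed in time $m^{O(1)}$, and its length is at least $m$. For $\tau\in L_j$, the free variables of $\theta_\tau$ have indices between $j-v+1$ and $j$. We may therefore rename each $x_j$ as $x_{j\bmod v}$, which leaves $v$ variables.

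\emph{The lower bound.} Let $q=\Quants(P_{k,v})$. By Lemmas~\ref{lem:switch} and~\ref{lem:circuit}, a circuit of depth $q+2$ with at most $S=(2m^2)^{q+1}$ gates tests whether at least half of its $m$ input bits are ones. For $1\le i\le m/2$, fix $m/2-i$ of the inputs to $1$ and $i$ of them to $0$. The resulting circuit $C_i$ tests whether at least $i$ of the remaining $m/2$ bits are ones. As $m/2$ is even, the parity of those bits is
\[
\bigvee_{i\text{ odd},\ i<m/2}(C_i\wedge\neg C_{i+1}).
\]
After the negations are pushed to the inputs, this is a circuit of depth $q+4$ with at most $mS\le(2m^2)^{q+2}$ gates. Theorem~\ref{thm:hastad} gives
\[
c\,(m/2)^{1/(q+4)}\ \le\ (q+2)(2\log m+1).
\]
We may assume $q\le\log m$. Taking logarithms then gives $(\log m-1)/(q+4)\le2\log\log m+O(1)$. Hence $q\ge\log m/(3\log\log m)$ once $m$ exceeds an absolute constant. This is so for large $k$, because $m\ge\exp_k(1)$.

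Next, $\log m=w_2/2$ and $\log\log m\le w_3/2$. For $k\ge5$ we have $w_3\ge256$, and so by Lemma~\ref{lem:sizes},
\[
\frac{\log m}{3\log\log m}\ \ge\ \frac{2^{w_3/2}}{3w_3}\ \ge\ 2^{w_3/4}\ \ge\ \exp_{k-1}(2v-5).
\]

\emph{The upper bound.} For $\tau\in L_1$, the height of $\theta_\tau$ is at most $\sum_{j=2}^k(\log w_j+1)$. Since $w_j\ge2w_{j+1}$, this sum is at most $2w_2=4\log m$. So $\sigma_{k,v}$ has height $O(\log m)$, and Lemma~\ref{lem:height} applies.
\end{proof}

The construction and the lower bound carry over to every relational vocabulary with a symbol $R$ of arity at least $2$. Write $R(x,y,\dots,y)$ for $E(x,y)$, and in $G_z$ let all other atomic facts be false.

\section{The Largest Possible Gap}\label{sec:extremal}

We now bound $\Quants(P)$ for an arbitrary property of rank $k$. The plan is to apply Lemma~\ref{lem:height} to the usual formulas that describe types, after counting the types with some care.

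\subsection{Types and Type Functions}

Fix $k\ge3$. The \emph{label} of a tuple $(a_1,\dots,a_j)$ of vertices records how its last entry relates to the others. It is the least $i<j$ with $a_i=a_j$, if there is one. Otherwise it is the list of truth values of $E(a_j,a_j)$, and of $E(a_i,a_j)$ and $E(a_j,a_i)$ for $i<j$. The set $\Lambda_j$ of labels has $2^{2j-1}+j-1\le4^j$ members. Each label is expressed by a quantifier-free formula, and the labels of all the initial segments of a tuple determine which atomic formulas it satisfies.

Put $T_k=\Lambda_k$ and $T_j=\Lambda_j\times2^{T_{j+1}}$ for $1\le j<k$. The \emph{type} $\tp(\bar a)\in T_j$ of a $j$-tuple $\bar a$ is its label if $j=k$. If $j<k$, it is the pair consisting of its label and the set of all types $\tp(\bar a,b)$, where $b$ ranges over the vertices. Write $M_j=|T_j|$ and $M=M_1$.

By downward induction on $j$, the truth value at $\bar a$ of a formula of rank at most $k-j$ is determined by $\tp(\bar a)$ and the labels of the initial segments of $\bar a$. In particular, a sentence of rank at most $k$ depends only on the set of types of single vertices. So for each property $P$ with $\Rank(P)\le k$ there is a function $f\colon\{0,1\}^{T_1}\to\{0,1\}$ that decides $P$ from the indicator vector of this set. We call any such $f$ a \emph{type function} of $P$. Its \emph{depth} is the least depth of a Boolean formula for it over $\neg$ and binary $\wedge,\vee$.

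\begin{lemma}\label{lem:types}
We have $2M\le\exp_k(2k+1)$. If $P$ has a type function of depth $d$, then
\[
\Quants(P)\le2d+2\log M+6.
\]
\end{lemma}

\begin{proof}
Put $U_j=\exp_{k-j+1}(2k+1)$. Then $2M_k\le U_k$. If $2M_{j+1}\le U_{j+1}$, then
\[
2M_j\le2^{2k+1+M_{j+1}}\le2^{U_{j+1}}=U_j,
\]
because $2k+1\le4^k\le U_{j+1}/2$. This proves the first claim.

For $\tau\in T_j$ we construct a formula $\chi_\tau(x_1,\dots,x_j)$, of height at most $\log M_j$, saying that the type is $\tau$. For $j=k$ it is quantifier-free. For $\tau=(\ell,X)$ with $j<k$, take the conjunction of the formula for the label $\ell$, the formulas $\exists x_{j+1}\chi_\lambda$ for $\lambda\in X$, and the formulas $\neg\exists x_{j+1}\chi_\lambda$ for $\lambda\in T_{j+1}\setminus X$. Since $M_{j+1}\ge9$ and $|\Lambda_j|\ge 2$, its height is at most
\[
\log M_{j+1}+2+\lceil\log(M_{j+1}+1)\rceil\ \le\ 2\log M_{j+1}+3\ \le\ M_{j+1}+1\ \le\ \log M_j.
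\]
Substitute the sentences $\exists x_1\chi_\tau$ into a formula of depth $d$ for the type function. The result defines $P$ and has height at most $d+1+\log M$. Now apply Lemma~\ref{lem:height}.
\end{proof}

\subsection{Establishing $Q(k)$}

\begin{theorem}\label{thm:extremal}
For all $k\ge3$ we have $\exp_k(2k-6)\le Q(k)\le\exp_k(2k+2)$.
\end{theorem}

\begin{proof}
Disjunctive normal form shows that every function of $M$ bits has depth at most $M+\log M+2$. By Lemma~\ref{lem:types},
\[
Q(k)\le2M+4\log M+10\le4M\le2\exp_k(2k+1)\le\exp_k(2k+2).
\]

For the lower bound we apply the counting argument of \cite{FLVW22} to the patterns of Section~\ref{sec:explicit}, with $v=k$. By Lemma~\ref{lem:switch}, the Boolean combinations of the sentences $\exists x_1\theta_\tau$ define $2^{2^m}$ different properties of rank at most $k$. Each is defined by a prenex sentence with exactly $q=Q(k)$ quantifiers. There are $2^q$ prefixes and at most $2q^2$ atomic formulas in $q$ variables, so there are at most $2^q\cdot2^{2^{2q^2}}$ such sentences up to equivalence. Hence $2^m\le q+2^{2q^2}\le2^{4q^2}$. By Lemma~\ref{lem:sizes},
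\[
q\ \ge\ \tfrac12\sqrt m\ =\ \tfrac12\,2^{w_2/4}\ \ge\ \tfrac12\exp_k(2k-5)\ \ge\ \exp_k(2k-6).\qedhere
\]
\end{proof}

\subsection{Comparison of the Explicit and the Extremal Growth Rates}

\begin{corollary}\label{cor:barrier}
Let $C\ge1$ be a constant. For each $k\ge 3$, let $P_k$ be a property of rank at most $k$ that has a type function of depth at most $(\log M)^C$. Then $\Quants(P_k)\le\exp_{k-1}(2k+2)$ for all sufficiently large $k$.
\end{corollary}

\begin{proof}
For large $k$, Lemma~\ref{lem:types} gives $\Quants(P_k)\le(\log M)^{C+1}$, and hence
$\log\Quants(P_k)\le(C+1)\exp_{k-2}(2k+1)$. The ratio $\exp_{k-2}(2k+2)/\exp_{k-2}(2k+1)$ tends to infinity, which finishes the proof.
\end{proof}

The properties $P_{k,k}$ are of this kind. Indeed, whether a vertex satisfies $\theta_\tau$ depends only on its type, so each $\exists x_1\theta_\tau$ is an OR of type indicators. By \eqref{eq:rigid} the roots of the graphs $D_\tau$ have distinct types, so $m\le M$. Thus $P_{k,k}$ has a type function of depth $O(\log M)$. Among all properties whose type functions have polylogarithmic depth, $P_{k,k}$ is therefore the hardest, up to the additive constant at the top of the tower.

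Suppose now that $\Quants(P_k)>\exp_{k-1}(2k+2)$ for infinitely many $k$, where the $P_k$ have rank at most $k$ and their type functions are computed by a single algorithm in time $M^{O(1)}$. By Corollary~\ref{cor:barrier}, these functions form a language in $\mathsf{P}$ that lies outside non-uniform $\mathsf{NC}$.

\section{s-t Connectivity}\label{sec:stcon}

In this section the vocabulary also has constants $s$ and $t$. We write $\dist(x,y)$ for the length of a shortest path from $x$ to $y$, with $\dist(x,x)=0$ and with the value $\infty$ if there is no path. So $\STCON(n)$ says that $\dist(s,t)\le n$.

\begin{definition}
If the maximal blocks of consecutive existential quantifiers in a prefix $\pi$ have lengths $r_1,\dots,r_\ell$, then
$\reach(\pi)=(r_1+1)\cdots(r_\ell+1)$. If there is no such block, then $\reach(\pi)=1$.
\end{definition}

\begin{theorem}\label{thm:prefix}
Let $n\ge1$. On finite directed graphs, and also on finite undirected graphs, $\STCON(n)$ is defined by a prenex sentence with prefix $\pi$ if and only if $n\le\reach(\pi)$.
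\end{theorem}

\subsection{The Upper Bound}

The following lemma adapts the construction of \cite{FLVW22} to an arbitrary prefix.

\begin{lemma}\label{lem:stupper}
If $0\le n\le\reach(\pi)$, then some formula $\delta_{\pi,n}(x,y)$ with prefix $\pi$ expresses $\dist(x,y)\le n$ in all graphs.
\end{lemma}

\begin{proof}
We use induction on the length of $\pi$. For the empty prefix, take $x=y$ if $n=0$, and $x=y\vee E(x,y)$ if $n=1$. A leading $\forall$ is treated as a dummy. Otherwise $\pi=\exists^r\pi'$ with $r\ge1$, where $\pi'$ is empty or begins with $\forall$. Write $n=n_0+\dots+n_r$ with $0\le n_j\le\reach(\pi')$, and put $z_0=x$ and $z_{r+1}=y$. If $\pi'$ is empty, take $\exists z_1\cdots\exists z_r\bigwedge_{j}\delta_{\pi',n_j}(z_j,z_{j+1})$.

Suppose that $\pi'=\forall\pi''$. For $0\le j\le r$, let $\alpha_j$ say that $u=z_j$ and that $u\ne z_i$ for $j<i\le r+1$. These conditions are pairwise contradictory. So, by Lemma~\ref{lem:cases}, the formula
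\[
\exists z_1\cdots\exists z_r\,\forall u\ \bigwedge_{j=0}^r\bigl(\alpha_j\to\delta_{\pi'',n_j}(z_j,z_{j+1})\bigr)
\]
can be written with prefix $\pi$. If $\dist(x,y)\le n$, we satisfy it by cutting a shortest path into pieces of lengths at most $n_0,\dots,n_r$. Conversely, suppose that $z_1,\dots,z_r$ are witnesses. For each $j\le r$, either $z_j=z_i$ for some $i>j$, or the choice $u=z_j$ shows that $\dist(z_j,z_{j+1})\le n_j$. Downward induction gives $\dist(z_j,y)\le n_j+\dots+n_r$, and so $\dist(x,y)\le n$.
\end{proof}

\subsection{The Lower Bound}

On a linear order, a universal quantifier can halve a distance just as an existential one can \cite{FLRV21}. On a tree of large degree, we will see that Duplicator can answer every universal move in an unused branch, at no cost. We first argue on an infinite forest and then pass to finite graphs.

Fix $q\ge0$ and put $\Delta=q+3$. Let $F$ be the disjoint union of infinitely many copies of the infinite $\Delta$-regular undirected tree. For any two vertices $a,b$ of $F$, some isomorphism from the component of $a$ onto the component of $b$ sends $a$ to $b$. The \emph{hull} of a nonempty finite set of vertices in one component is the smallest subtree containing it. The \emph{branches} at a vertex $h$ are the $\Delta$ trees into which its component falls when $h$ is deleted.

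\begin{definition}
Let $\bar a$ and $\bar b$ be $p$-tuples of vertices of $F$, and let $\rho\ge1$. The pair $(\bar a,\bar b)$ is \emph{$\rho$-separated} if $\{1,\dots,p\}$ can be partitioned into nonempty \emph{clusters} so that the following hold.
\begin{enumerate}
\item[(i)] For each cluster $I$ there is an isomorphism $g_I$ from a component of $F$ onto a component of $F$, called the \emph{target} of $I$, such that $g_I(a_i)=b_i$ for all $i\in I$.
\item[(ii)] Different clusters have different targets.
\item[(iii)] The hulls $H_I$ of the sets $\{a_i:i\in I\}$ are at distance greater than $\rho$ from one another.
\end{enumerate}
\end{definition}

If $(\bar a,\bar b)$ is $1$-separated, then $\bar a$ and $\bar b$ satisfy the same atomic formulas. Inside a cluster this follows from (i). Vertices from different clusters are distinct and non-adjacent on both sides, by (ii) and (iii).

\begin{lemma}\label{lem:forall}
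Let $(\bar a,\bar b)$ be a $\rho$-separated pair of $p$-tuples, with $p<\Delta$. For every vertex $b$ there is a vertex $a$ such that $(\bar aa,\bar bb)$ is $\rho$-separated.
\end{lemma}

\begin{proof}
If $b$ lies in no target, choose $a$ in a component that contains no $a_i$, and let the new index form its own cluster. Otherwise $b$ lies in the target of a cluster $I$, and we add the new index to $I$. Let $a'=g_I^{-1}(b)$. If $a'\in H_I$, take $a=a'$; no hull changes.

If $a'\notin H_I$, let $h$ be the vertex of $H_I$ nearest to $a'$. The branch $B'$ at $h$ that contains $a'$ is disjoint from $H_I$. Since $p<\Delta$, some branch $B$ at $h$ contains no $a_i$. Deleting $B$ from its component leaves a subtree, so $B$ is disjoint from every hull. Let $\gamma$ be an automorphism of the component that exchanges $B$ and $B'$ and fixes all other vertices; take the identity if $B=B'$. Put $a=\gamma(a')$, and replace $g_I$ by $g_I\circ\gamma^{-1}$. As $\gamma$ fixes $H_I$ pointwise, (i) and (ii) hold. The hull of $I$ grows only by vertices of $B$. Every path from $B$ to another hull passes through $h\in H_I$, so (iii) holds too.
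\end{proof}

\begin{lemma}\label{lem:exists}
Let $(\bar a,\bar b)$ be $(r+1)\rho$-separated. For every $r$-tuple $\bar a'$ there is an $r$-tuple $\bar b'$ such that $(\bar a\bar a',\bar b\bar b')$ is $\rho$-separated.
\end{lemma}

\begin{proof}
Start with the old clusters and one singleton cluster for each of the $r$ new indices. As long as two clusters have hulls at distance at most $\rho$, merge them. The hull of a merged cluster consists of the two previous hulls and a connecting path of at most $\rho$ edges. When the process stops, (iii) holds.

We claim that no cluster ever contains two old clusters. Otherwise, consider the first one that does. It is made of two old clusters $I,J$ and at most $r$ singletons, so it was formed by at most $r+1$ merges. Its hull therefore has at most $(r+1)\rho$ edges outside $H_I$ and $H_J$. This hull contains the shortest path from $H_I$ to $H_J$, which uses no edge of $H_I$ or $H_J$. So $H_I$ and $H_J$ are at distance at most $(r+1)\rho$, contrary to the hypothesis.

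The hull of each final cluster lies in one component. If the cluster contains an old cluster $I$, give it the isomorphism $g_I$. Give each remaining cluster an isomorphism onto a component not yet used as a target. Let $\bar b'$ consist of the images of the entries of $\bar a'$ under these maps. Then (i) and (ii) hold.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\phi(x_1,\dots,x_p)$ be a prenex formula without constants whose prefix $\pi$ satisfies $p+|\pi|\le q+2$. If $(\bar a,\bar b)$ is $\reach(\pi)$-separated and $F\models\phi(\bar a)$, then $F\models\phi(\bar b)$.
\end{lemma}

\begin{proof}
We use induction on $|\pi|$. The case of the empty prefix was noted above. Let $\phi=\forall y\,\psi$. The prefix of $\psi$ has the same reach as $\pi$. Given any $b$, choose $a$ by Lemma~\ref{lem:forall}. Then $\psi(\bar a,a)$ holds, and hence so does $\psi(\bar b,b)$.

Now let $\phi=\exists y_1\cdots\exists y_r\,\psi$, where the prefix $\pi'$ of $\psi$ does not begin with $\exists$. Then $\reach(\pi)=(r+1)\reach(\pi')$. Choose $\bar a'$ such that $\psi(\bar a,\bar a')$ holds, and choose $\bar b'$ by Lemma~\ref{lem:exists}. By induction, $\psi(\bar b,\bar b')$ holds.
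\end{proof}

The passage to finite graphs is a routine use of locality, and is proved in Appendix~\ref{app:finite}.

\begin{lemma}\label{lem:finite}
Let $\phi(x,y)$ be a formula without constants and let $n\ge1$. Let $a_1,a_2$ be at distance $n$ in $F$, and let $b_1,b_2$ lie in different components of $F$. There is a finite undirected graph $G$ with vertices $s,t,t'$ such that $\dist(s,t)=n$, $\dist(s,t')=\infty$, and
\[
G\models\phi(s,t)\iff F\models\phi(a_1,a_2),\qquad G\models\phi(s,t')\iff F\models\phi(b_1,b_2).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:prefix}]
If $n\le\reach(\pi)$, use Lemma~\ref{lem:stupper}. Suppose that $n>\reach(\pi)$, and that a sentence with prefix $\pi$ defines $\STCON(n)$ on finite undirected graphs. Replace $s,t$ by free variables to obtain $\phi(x,y)$. Take $q=|\pi|$ and apply Lemma~\ref{lem:finite}. Since $G\models\phi(s,t)$, we have $F\models\phi(a_1,a_2)$. The pair $((a_1,a_2),(b_1,b_2))$, with two singleton clusters, is $\reach(\pi)$-separated. By Lemma~\ref{lem:transfer}, $F\models\phi(b_1,b_2)$. Hence $G\models\phi(s,t')$, although there is no path from $s$ to $t'$. This is a contradiction. A sentence that is correct on directed graphs is also correct on undirected ones, so the directed case follows.
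\end{proof}

\subsection{The Exact Number of Quantifiers}

\begin{theorem}\label{thm:stcon}
Let $j\ge0$ and $3^j<n\le3^{j+1}$. On directed graphs and on undirected graphs, $\Quants(\STCON(n))$ equals $3j$ if $n\le4\cdot3^{j-1}$, equals $3j+1$ if $4\cdot3^{j-1}<n\le2\cdot3^j$, and equals $3j+2$ otherwise. In particular it is $3\log_3n+O(1)$.
\end{theorem}

\begin{proof}
Let $\mu(p)$ be the largest product of positive integers with sum $p$. Consecutive existential blocks are separated by at least one universal quantifier. So a prefix of length $q$ has $\sum_i(r_i+1)\le q+1$, and its reach is at most $\mu(q+1)$.

The value of $\mu$ is classical. For $p\ge2$, the product does not decrease if we absorb a part $1$ into another part, split a part $x\ge4$ into $2$ and $x-2$, or replace three parts $2$ by two parts $3$. So some optimal choice uses only the parts $2$ and $3$, with at most two parts $2$. This gives $\mu(1)=1$ and
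\[
\mu(3j+1)=4\cdot3^{j-1}\ \ (j\ge1),\qquad\mu(3j+2)=2\cdot3^j,\qquad\mu(3j+3)=3^{j+1}.
\]
For $q\ge1$, the reach $\mu(q+1)$ is attained by joining blocks $\exists$ and $\exists\exists$ with single universal quantifiers. By Theorem~\ref{thm:prefix}, $\Quants(\STCON(n))$ is the least $q$ with $\mu(q+1)\ge n$.
\end{proof}

\paragraph*{A Remark on Alternation}
The lower bound applies to every sentence that accepts when $\dist(s,t)=n$ and rejects when $\dist(s,t)=\infty$. By the inequality of arithmetic and geometric means, such a prenex sentence with $\ell\ge1$ existential blocks has at least $\ell(n^{1/\ell}-1)$ existential quantifiers, however many universal quantifiers it uses.

\section{Final Comments and Open Problems}\label{sec:final}

Theorem~\ref{thm:main} places $\Quants(P_{k,v})$ between $\Omega(\log m/\log\log m)$ and $O(\log m)$. We have not determined its exact order. Nor have we determined the constant at the top of the tower in Theorem~\ref{thm:extremal}.

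Our proof of Theorem~\ref{thm:main} shows that Duplicator wins a very long multi-structural game on the graphs $G_z$, but it does so through H\aa stad's theorem. A direct analysis of this game would be interesting, since it might extend to situations where no circuit lower bound is available.

The proof of Theorem~\ref{thm:prefix} uses automorphisms that exchange branches of a tree, and a built-in linear order destroys these. Does $\STCON(n)$ still need $3\log_3n-O(1)$ quantifiers on ordered graphs? One can also ask which prefixes express the existence of a homomorphism from a fixed graph other than a path.

\section*{Appendix}
\appendix

\section{The Earlier Explicit Sentence Needs Only $O(k^2)$ Quantifiers}\label{app:old}

Let $f(k-1)\le2^{(k-1)^2}$ be the number of graphs on $k-1$ vertices up to isomorphism. The sentence in the proof of \cite[Theorem~4]{FLVW22} is a conjunction of $f(k-1)$ sentences of the form $\exists x_1\cdots\exists x_k\,\psi$, with $\psi$ quantifier-free. It is stated there to need exactly $kf(k-1)=2^{\Omega(k^2)}$ quantifiers. The next proposition rules this out.

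\begin{prop}
A conjunction of at most $2^{(k-1)^2}$ prenex sentences about graphs, each with $k\ge1$ quantifiers, is equivalent to a sentence with at most $2k^2+4$ quantifiers.
\end{prop}

\begin{proof}
The conjunction has height at most $(k-1)^2+k\le k^2$. Apply Lemma~\ref{lem:height}.
\end{proof}

The gap in that proof is in the induction for its ``Property~$*$''. The game is played on a graph $A$ against the graphs $B_p$ obtained from $A$ by deleting one vertex $p$. The invariant asks that each labeled copy of $A$ agree, move for move, with some copy of $B_p$ for \emph{every} unselected $p$. But Spoiler may select different vertices in different graphs $B_p$. A copy of $A$ on which Duplicator answers with $b$ then agrees only with those copies of $B_p$ in which $b$ was selected. The counting argument of \cite{FLVW22} and its upper bound for $s$-$t$ connectivity do not depend on this step.

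\section{From the Infinite Forest to Finite Graphs}\label{app:finite}

We use two classical results. Gaifman's theorem \cite{Gai82} says that every formula $\phi(x,y)$ is equivalent, on all finite and infinite graphs, to a Boolean combination of formulas of the following two kinds, for some integers $R$ and $K$ that depend on $\phi$.
\begin{enumerate}
\item[(a)] Formulas whose truth at $(x,y)$ depends only on the isomorphism type of the subgraph induced by the vertices within distance $R$ of $\{x,y\}$, with $x$ and $y$ marked.
\item[(b)] Sentences asserting that there are $K'$ vertices, at pairwise distance greater than $2R'$, each of which satisfies a given formula inside its own ball of radius $R'$. Here $K'\le K$ and $R'\le R$.
\end{enumerate}
The theorem of Erd\H{o}s and Sachs \cite{ES63} gives, for each $\Delta\ge3$, finite $\Delta$-regular undirected graphs of arbitrarily large girth.

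\begin{proof}[Proof of Lemma~\ref{lem:finite}]
Take $R$ and $K$ for $\phi$. Let $G$ consist of $K+2$ disjoint copies of a finite $\Delta$-regular graph of girth greater than $2(n+R)+1$. For each radius up to $n+R$, all balls of that radius in $G$ and in $F$ are isomorphic as rooted graphs. Both $G$ and $F$ have more than $K$ components. So they agree on the sentences of kind (b).

Choose any vertex $s$ of $G$, and an isomorphism from the ball of radius $n+R$ about $a_1$ onto the ball of the same radius about $s$ that sends $a_1$ to $s$. Let $t$ be the image of $a_2$, so that $\dist(s,t)=n$. Every path of length at most $R$ from $a_2$, or from $t$, stays inside the respective ball. Hence $(a_1,a_2)$ and $(s,t)$ agree on the formulas of kind (a).

Choose $t'$ in a different copy from $s$. The $R$-neighbourhoods of $(s,t')$ and of $(b_1,b_2)$ both consist of two disjoint balls of radius $R$ with no edges between them. So these pairs also agree on the formulas of kind (a), and the lemma follows.
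\end{proof}

\end{document}
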